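\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\symrank}{symrank}

\begin{document}

\title{An elementary proof of the maximal symmetry rank theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grove and Searle classified, up to diffeomorphism, the closed positively curved manifolds whose isometry group has the largest possible rank. We derive their theorem from a single variation formula, without orbit spaces, Alexandrov geometry or induction.
\end{abstract}
\maketitle

\section*{Introduction}

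A recurring question about positive sectional curvature is this: \emph{How much symmetry forces a positively curved manifold to be a standard one?} One measure of symmetry is the symmetry rank,
\[
\symrank(M)=\max\{k : T^k \text{ acts effectively and isometrically on } M\}.
\]
Grove and Searle \cite{GS1} found its largest value and the manifolds that attain it. The aim of this note is to give a simpler proof of their result.

\begin{main}[Grove--Searle]
The following hold for every closed, connected Riemannian $n$-manifold $M$ of positive sectional curvature.
\begin{enumerate}
\item[(i)] The symmetry rank of $M$ is at most $\lfloor (n+1)/2\rfloor$.
\item[(ii)] If it equals $\lfloor (n+1)/2\rfloor$, then $M$ is diffeomorphic to $S^n$, $\R P^n$, $\C P^{n/2}$ or a lens space.
\end{enumerate}
\end{main}

All of these manifolds occur (Example \ref{e:models}).

We keep the plan of \cite{GS1}: find a circle fixing a submanifold $N$ of codimension two, and flow to $N$ from an orbit farthest from it. The heart of the matter is the angle estimate that makes this flow possible. In \cite{GS1} it comes from viewing $M/S^1$ as a positively curved Alexandrov space, in which the distance to the boundary is strictly concave \cite{P}. All proofs of (ii) known to us go through this singular space, as do the extensions in \cite{GS2,HS} and, most recently, \cite{NW}.

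Here the estimate is proved in $M$, by replacing the parallel fields of Synge's method with solutions of $W'=-X$, where $X$ is a Killing field. This equation is regular even where $X$ vanishes, so the orbit types play no role. The resulting formula (Lemma \ref{l:formula}) is our only curvature computation, for it also produces the circle. We do not need Frankel's theorem, the freeness of the action between $N$ and the farthest orbit, or a separate treatment of even and odd dimensions. One explicit map replaces the three gluing arguments of \cite{GS1}. Only textbook facts are assumed: the first variation formula, tubular neighborhoods, basic properties of isometries and tori, and, for $n=2$, the Gauss--Bonnet and Poincar\'e--Hopf theorems.

Several further ideas are borrowed. Lemma \ref{l:descent} is an argument in the style of Frankel \cite{F}. That a group fixing $N$ gains dimensions in such arguments is known from Wilking's connectedness lemma \cite{W}, where it is obtained by a Cheeger deformation, and Lemma \ref{l:formula} can be seen as a substitute for O'Neill's formula \cite{O}. The vector field in Theorem \ref{t:circle} is built by the method of Grove and Shiohama \cite{GSh}. That the slice representation at the farthest orbit determines $M$ is shown in \cite{GS2}, and our model for $M$ is a smooth form of the join description of Harvey and Searle \cite{HS}. Lemma \ref{l:commuting} is due to Sugahara \cite{S}, who extended an argument of Berger \cite{B}. We reprove it using the usual minimum point and dimension count (cf.\ \cite[Section 3]{M}).

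The theorem is trivial for $n=1$. Throughout, $M$ is closed, connected and positively curved, of dimension $n\ge2$.

\section{Circle actions with fixed points in codimension two}\label{s:circle}

Our first task is to recognize $M$ from a circle action with a fixed point component of codimension two. A \emph{segment} from a point to a closed set is a shortest geodesic between them. A prime denotes the (covariant) derivative along a curve. We put $K(u,v)=\ip{R(u,v)v}{u}$, which is nonnegative, and positive when $u$ and $v$ are independent. Recall that if $X$ is a Killing field, then $\nabla X$ is skew-symmetric, so that $\ip{X}{\gamma'}$ is constant along each geodesic $\gamma$.

\begin{lemma}\label{l:formula}
Let $X$ be a Killing field, $c\colon[0,1]\to M$ a smooth curve, and $W$ a vector field along $c$ with $W'=-X$. Put $f(s,t)=\exp(sW(t))$. Then, uniformly in $t$,
\[
|\partial_tf+sX(f)|^2=|c'|^2-s^2\bigl(K(W,c')+2|X|^2+2\ip{X}{W}'\bigr)+O(s^3).
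\]
\end{lemma}

\begin{proof}
Let $A=\partial_tf+sX(f)$. The $s$-curves of $f$ are geodesics, so at $s=0$
\[
A=c',\qquad \nabla_sA=W'+X=0,\qquad \nabla_s\nabla_sA=R(W,c')W+2\nabla_WX.
\]
Hence $|A|^2=|c'|^2-s^2\bigl(K(W,c')-2\ip{\nabla_WX}{c'}\bigr)+O(s^3)$. Finally,
\[
-\ip{\nabla_WX}{c'}=\ip{X'}{W}=\ip{X}{W}'+|X|^2. \qedhere
\]
\end{proof}

For the rest of this section, $S^1\subset\C$ acts effectively and isometrically on $M$, and $N$ is a component of its fixed point set of codimension two. Thus $N$ is closed and totally geodesic. Let $X$ be the Killing field whose flow at time $\theta$ is $e^{i\theta}$. Put $\rho=\dist(N,\cdot)$, and choose an orbit $\Omega=S^1p$ on which $\rho$ is maximal.

\begin{lemma}\label{l:descent}
Let $x\notin N$, and let $w\in T_xM$ be a nonzero vector orthogonal to $X(x)$. If $w$ makes an angle $\le\pi/2$ with some segment from $x$ to $N$, then $\rho(\exp sw)<\rho(x)$ for all small $s>0$.
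\end{lemma}

\begin{proof}
For an acute angle this is the first variation formula, so let the angle be $\pi/2$. Parametrize the segment as $c\colon[0,1]\to M$ with $c(0)\in N$ and $c(1)=x$. For $(a,\tau)\in\R^2$, let $W$ be the field along $c$ with
\[
W'=-\tau X,\qquad W(1)=aw.
\]
Since $X$ vanishes at $c(0)$, it is orthogonal to $c'$ all along $c$, and hence so is $W$. As $T_{c(0)}N$ is a hyperplane in $c'(0)^\perp$, the requirement $W(0)\in T_{c(0)}N$ is a single linear equation in $(a,\tau)$. Fix a solution $(a,\tau)\neq(0,0)$.

Let $f(s,t)=\exp(sW(t))$. The curve $t\mapsto e^{is\tau(t-1)}f(s,t)$ starts in $N$, ends at $\exp(saw)$, and has speed $|\partial_tf+s\tau X(f)|$. Apply Lemma \ref{l:formula} to $\tau X$ and integrate. Since $\ip{X}{W}$ vanishes at $t=0$ and $t=1$,
\begin{align*}
\rho(\exp saw)^2&\le\int_0^1|\partial_tf+s\tau X(f)|^2\,dt\\
&=\rho(x)^2-s^2\int_0^1\bigl(K(W,c')+2\tau^2|X|^2\bigr)\,dt+O(s^3).
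\end{align*}
The last integral is positive. Indeed, if $\tau=0$, then $W$ is a nonzero parallel field orthogonal to $c'$. If $\tau\ne0$, note that $X$ does not vanish identically along $c$, because $c$ leaves the component $N$ of the fixed point set. So $\rho(\exp saw)<\rho(x)$ for all small $s\neq0$. This forces $a\ne0$ and proves the lemma.
\end{proof}

The angle estimate of \cite{GS1} now follows by looking at a minimum of $\rho$.

\begin{lemma}\label{l:angle}
At a point $x\notin N\cup\Omega$, the angle between any segment to $\Omega$ and any segment to $N$ is greater than $\pi/2$.
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,1]\to M$ be a segment from $x$ to $\Omega$. It is orthogonal to $X$ at its endpoint, hence everywhere. It also avoids $N$. For if $\gamma(b)\in N$, then $0<b<1$, and for each $z\in S^1$ the path $\gamma|_{[0,b]}$ followed by $z\gamma|_{[b,1]}$ is a shortest path from $x$ to $\Omega$. It has no corner, so $z\gamma=\gamma$. Then $\gamma$ consists of fixed points and lies in $N$, although $x\notin N$.

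Since $\rho$ is maximal at $\gamma(1)$, the function $\rho\circ\gamma$ attains its minimum at some $s_0\in[0,1)$. If $s_0>0$, then Lemma \ref{l:descent} applies to one of the vectors $\pm\gamma'(s_0)$ and contradicts minimality. So $s_0=0$, and by Lemma \ref{l:descent} again, $\gamma'(0)$ cannot make an angle $\le\pi/2$ with a segment to $N$.
\end{proof}

Let $H\subset S^1$ be the isotropy group of $p$ and $V\subset T_pM$ the normal space to $\Omega$. We let $H$ act on $\C\oplus V$ by $h(\zeta,y)=(\zeta h^{-1},hy)$, and write $S(\cdot)$ for the unit sphere.

\begin{theorem}\label{t:circle}
The group $H$ acts freely on $S(\C\oplus V)$, and $M$ is diffeomorphic to $S(\C\oplus V)/H$. In particular, $M$ is diffeomorphic to $S^n$, $\R P^n$, $\C P^{n/2}$ or a lens space.
\end{theorem}

\begin{proof}
Put $r=\dist(\Omega,\cdot)$ and $U=M-(N\cup\Omega)$. Scale the metric so that $\{r<2\}$ and $\{\rho<2\}$ are disjoint tubular neighborhoods of $\Omega$ and $N$.

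\smallskip
\emph{The flow.} Call a vector at $x\in U$ \emph{descending} if it has positive inner product with the unit initial vector of every segment from $x$ to $N$. This condition is convex and $S^1$-invariant. It is open in $TU$, since limits of segments are segments. By Lemma \ref{l:angle} there is a descending vector at each point of $U$, and $\nabla r$ is descending on $\{0<r<2\}$. So is $-\nabla\rho$ on $\{0<\rho<2\}$. A partition of unity, followed by averaging over $S^1$, therefore gives a smooth invariant descending field $\xi$ on $U$ with
\[
\xi=\nabla r\ \text{ on }\{0<r\le1\},\qquad \xi=-\nabla\rho\ \text{ on }\{0<\rho\le1\}.
\]
On the compact set $M_0=\{r\ge1,\ \rho\ge1\}$ the inner products in question are bounded below by some $\delta>0$. By the first variation formula, $\rho$ decreases at rate at least $\delta$ along trajectories in $M_0$, so each of them leaves $M_0$ in finite time in both directions. Hence every trajectory in $U$ issues radially from $\Omega$, crosses $\{r=1\}$ and $\{\rho=1\}$ once each, transversally, and runs radially into $N$.

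Let $P$ and $Q$ be the unit normal bundles of $\Omega$ and $N$. The trajectory that starts as $\exp(tu)$, $u\in P$, reaches $N$ at a time $\ell(u)>2$, with velocity $-\eta(u)$, say. By transversality, $\ell$ is a smooth invariant function and $\eta\colon P\to Q$ is an equivariant diffeomorphism. Choose a smooth nondecreasing function $\beta$ on $[0,\pi/2]$ that is $0$ near $0$ and $1$ near $\pi/2$. Let $c_u(t)$ be the point of the trajectory at time $t+(\ell(u)-\pi/2)\beta(t)$. Then $(u,t)\mapsto c_u(t)$ is an equivariant diffeomorphism $P\times(0,\pi/2)\to U$, and for some small $\varepsilon>0$
\begin{equation}\label{eq:ends}
c_u(t)=\exp(tu),\qquad c_u(\pi/2-t)=\exp(t\eta(u))\qquad(0\le t<\varepsilon).
\end{equation}

\smallskip
\emph{The normal bundles.} The map $[z,y]\mapsto zy$ identifies $S^1\times_HV$ with the normal bundle $\nu\Omega$, and $S^1\times_HS(V)$ with $P$. Since the action is effective, $S^1$ acts faithfully on each normal plane of $N$. So $\nu N$ is a complex line bundle on which $S^1$ acts by scalars, that is, $S^1$ acts freely on $Q$ and $\nu N=\C\times_{S^1}Q$. Using $\eta$, we conclude that $H$ acts freely on $S(V)$, hence on $S(\C\oplus V)$, and that $[\zeta,v]\mapsto\zeta\eta(v)$ identifies $\C\times_HS(V)$ with $\nu N$.

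\smallskip
\emph{The diffeomorphism.} For $z\in S^1$, $v\in S(V)$ and $0\le t\le\pi/2$, put
\[
\Phi\colon S(\C\oplus V)/H\to M,\qquad \Phi[z\cos t,\ v\sin t]=c_{zv}(t).
\]
This is well defined: $zv$ is unchanged by the action of $H$, the point $c_{zv}(0)=zp$ does not depend on $v$, and $c_{zv}(\pi/2)=zc_v(\pi/2)\in N$ does not depend on $z$. On the open sets $\{t<\varepsilon\}$, $\{0<t<\pi/2\}$ and $\{t>\pi/2-\varepsilon\}$ use, respectively, the smooth coordinates
\[
[z,tv]\in\nu\Omega,\qquad (zv,t)\in P\times(0,\pi/2),\qquad [(\pi/2-t)z,v]\in\nu N.
\]
The first and third come from the normal coordinates of the round sphere about $S(\C)$ and $S(V)$. In these, $\Phi$ is the normal exponential map of $\Omega$ or $N$, by \eqref{eq:ends}. In the second it is the diffeomorphism onto $U$ found above. So $\Phi$ is a local diffeomorphism, and it maps $\{t=0\}$, $\{0<t<\pi/2\}$ and $\{t=\pi/2\}$ bijectively onto $\Omega$, $U$ and $N$. It is therefore a diffeomorphism.

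If $H$ is finite, then $M$ is the quotient of $S^n$ by a free linear action of a cyclic group, that is, $S^n$, $\R P^n$ or a lens space. Otherwise $M$ is the quotient of $S^{n+1}$ by a free linear circle action. All weights of such an action are $\pm1$, so it is equivalent to the Hopf action, with quotient $\C P^{n/2}$.
\end{proof}

\section{Torus actions of maximal rank}\label{s:torus}

It remains to bound the rank of a torus acting on $M$ and, in the extremal case, to find a circle to which Theorem \ref{t:circle} applies. Both follow from a second use of Lemma \ref{l:formula}.

\begin{lemma}[Sugahara]\label{l:commuting}
Two commuting Killing fields $X$, $Y$ on $M$ are linearly dependent at some point.
\end{lemma}

\begin{proof}
Suppose not. Then $F(x,\lambda)=|Y(x)+\lambda X(x)|^2$ attains a positive minimum on $M\times\R$. After adding a multiple of $X$ to $Y$, we may assume that it does so at $(q,0)$. The vanishing of $dF$ there says that the linear map
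\[
(w,\tau)\mapsto\nabla_wY+\tau X(q)
\]
takes values in $Y(q)^\perp$. So its kernel contains a nonzero $(w,\tau)\in Y(q)^\perp\oplus\R$, and $w\ne0$ because $X(q)\ne0$.

The flow $\psi_t$ of $Y$ preserves $X$, $Y$ and the metric. Put $c(t)=\psi_t(q)$ and $W(t)=d\psi_t(w)$. Then $f(s,t)=\exp(sW(t))=\psi_t(\exp sw)$ satisfies $\partial_tf=Y(f)$. Moreover $W'=\nabla_WY=-\tau X$, and $\ip{X}{W}$ is constant. Lemma \ref{l:formula}, applied to $\tau X$ at $t=0$, gives
\[
F(\exp sw,s\tau)=F(q,0)-s^2\bigl(K(w,Y(q))+2\tau^2|X(q)|^2\bigr)+O(s^3).
\]
Since $K(w,Y(q))>0$, this contradicts minimality.
\end{proof}

\begin{theorem}\label{t:torus}
If $T^k$ acts effectively and isometrically on $M$, then $k\le\lfloor(n+1)/2\rfloor$. In the case of equality, some circle in $T^k$ has a fixed point component of codimension two.
\end{theorem}

\begin{proof}
Let $T^kq$ be an orbit of least dimension $m$. We claim that $m\le1$. Otherwise every isotropy algebra has codimension at least two in the Lie algebra of $T^k$. There are only countably many of them, since $T^k$ has countably many subtori. So almost every $2$-plane in the Lie algebra meets each of them only in $0$. A basis of such a plane gives two commuting Killing fields that are everywhere independent, contrary to Lemma \ref{l:commuting}.

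The identity component $G$ of the isotropy group of $q$ is a torus of dimension $k-m$. It acts faithfully on $T_qM$ and fixes the orbit pointwise, so its action on the normal space embeds it in $SO(n-m)$. Hence
\[
k\le m+\Bigl\lfloor\frac{n-m}2\Bigr\rfloor=\Bigl\lfloor\frac{n+m}2\Bigr\rfloor\le\Bigl\lfloor\frac{n+1}2\Bigr\rfloor .
\]

Suppose that $k=\lfloor(n+1)/2\rfloor$. Then $G$ is a maximal torus of $SO(n-m)$. Also $n-m\ge2$: this is clear for $n\ge3$, while for $n=2$ we have $k=1$ and $\chi(M)>0$, so that $m=0$. Therefore $G$ contains a circle that rotates one plane in $T_qM$ and fixes its orthogonal complement. The component through $q$ of the fixed point set of this circle has codimension two.
\end{proof}

Theorems \ref{t:torus} and \ref{t:circle} together prove the theorem in the Introduction. The standard actions, listed in \cite{GS1}, show that it is sharp.

\begin{example}\label{e:models}
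The diagonal torus $T^k\subset U(k)$ acts effectively on $S^{2k-1}\subset\C^k$, on $S^{2k}\subset\C^k\oplus\R$ and on $\R P^{2k}$. If $\Z_q\subset T^k$ acts freely on $S^{2k-1}$, then the $k$-torus $T^k/\Z_q$ acts effectively on $S^{2k-1}/\Z_q$. This covers $\R P^{2k-1}$ and the lens spaces. The quotient of $T^{k+1}$ by the scalars acts effectively on $\C P^k$. All these actions preserve the standard metrics.
\end{example}

We close by noting that $\Phi$ also linearizes the torus action, which recovers a theorem of Galaz-Garc\'ia \cite[Theorem 1.2]{G}. Let the circle of Section \ref{s:circle} lie in a torus $T$ of isometries. Then $T$ preserves $N$, and hence $\rho$. As $\rho$ decreases strictly along the trajectories of $\xi$, its set of maxima is exactly $\Omega$. So $T$ preserves $\Omega$, and $T=S^1\cdot T_p$, where $T_p$ is the isotropy group of $p$. If $\xi$ is averaged over all of $T$, then $\Phi[z\zeta,gy]=zg\,\Phi[\zeta,y]$ for $z\in S^1$ and $g\in T_p$. Thus the action of $T$ is induced by the linear action of $S^1\times T_p$ on $\C\oplus V$.

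\end{document}
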